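\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the size of non-Markovian master equations\\ for open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reduced dynamics of an $n$-level system coupled to a Bose field in the vacuum is approximated, at arbitrary coupling, by completely positive maps obtained from finitely many time-local equations. For accuracy $1/T$ up to time $T$ under arbitrary driving, the logarithm of the least number of equations is shown to be of order $\log^{2/3}T$, $\log T$ and $\log^3T$ for super-Ohmic, Ohmic and sub-Ohmic reservoirs, respectively.
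\end{abstract}

\section{Introduction}

When a quantum system exchanges quanta with a reservoir, its future depends on what it has emitted in the past. The influence functional \cite{FV} and the projection method \cite{NZ} account for this memory exactly, but neither gives a finite set of differential equations. A Markovian (GKLS) master equation \cite{GKLS} is finite and preserves complete positivity, at the price of discarding the memory. One would like to know how many equations are needed to keep it.

For a reservoir in the vacuum, Kossakowski and Rebolledo \cite{KR} proposed to delete from the interaction all matrix elements between excited states of the reservoir. This \emph{Friedrichs approximation} is solvable, completely positive and non-Markovian. However, it comes with no error estimate, and it allows the field to hold only one photon.

Other methods enlarge the density matrix to a vector of $D$ auxiliary matrices which obeys a linear time-local equation. Examples are the hierarchical equations \cite{TK} and the pseudomodes \cite{Gar,HPCL}. The effect of an error in the correlation function is well understood \cite{Mas,LL}, and polylogarithmically many modes give accuracy $\eps$ up to time $T$ \cite{HDW}. Each mode has infinitely many levels, though, and cutting them off can make a hierarchy unstable \cite{KS}.

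Less is known about $D$ itself. Let the spectral density behave like $\Omega^s$ at low frequency $\Omega$. For the Ohmic spin-boson model ($s=1$) at zero temperature, Vilkoviskiy and Abanin \cite{VA} obtained $D\sim T^4/\eps^2$. They asked whether a sub-polynomial size is possible for $s>1$, and left open the case $s<1$. Trowbridge \cite[Theorem 9]{Tr} obtained $\log D=O(\log^3(T/\eps))$ for all $s>0$, in a wider class of reservoirs than ours, and a polynomial cost when the reservoir has a gap. Wang \cite{Wa} used matrices of past and future experiments to bound the memory from below on a fixed time window.

In the present paper we construct a completely positive approximation, valid at any coupling, with
\[
\log D=\begin{cases}
O\big(\log^{2/3}(T/\eps)\big), & s>1,\\
O\big(\sqrt{\log T\,\log(T/\eps)}\,\big), & s=1,\\
O\big(\log T\,\log^{2}(T/\eps)\big), & s<1
\end{cases}
\]
(Theorem 1), and we prove matching lower bounds in ranges of $\eps$ which include $\eps=1/T$ (Theorem 2). The first line answers the question of \cite{VA}. The second replaces $\eps^{-2}$ by a sub-polynomial dependence on $1/\eps$. The lower bound for $s<1$ shows that polynomial size is impossible there. The construction is based on the following observation: if the number of photon lines is limited only along chains of nested time intervals, a short recursion controls the \emph{relative} error of the influence functional.

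\section{Reduced Dynamics as a Sum over Photon Lines}

Let $\h^S=\mathbb{C}^n$, and let the reservoir be a free Bose field with Hamiltonian $H^R$ and vacuum $\omega$. The total Hamiltonian is
\begin{equation}\label{H}
H^S(t)\otimes\bd 1+\bd 1\otimes H^R+\lambda V,\qquad
V=\sum_{\mu=1}^r S_\mu\otimes B_\mu,\qquad B_\mu=a(f_\mu)+a^*(f_\mu).
\end{equation}
Here $S_\mu=S_\mu^*$, $\|S_\mu\|\le1$, and $H^S(t)$ is any piecewise continuous Hamiltonian. The atom--field model of \cite{KR} has this form with $r\le n^2$. We write $\T_{*t}$ for the reduced dynamics in the Schr\"odinger picture and $\|\cdot\|_\diamond$ for the completely bounded trace norm.

Put $C_{\mu\nu}(t)=\lambda^2\langle\omega,B_\mu(t)B_\nu\omega\rangle$, where $B_\mu(t)$ evolves freely. For $\mu,\nu\le r$ define
\[
\A_\mu=-\tfrac i2[S_\mu,\cdot\,],\quad \A_{r+\mu}=\tfrac12\{S_\mu,\cdot\,\},\quad
K_{\mu\nu}=4\re C_{\mu\nu},\quad K_{\mu,r+\nu}=4\im C_{\mu\nu}.
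\]
All $2r$ maps $\A_\mu$ preserve hermiticity and satisfy $\|\A_\mu\|_\diamond\le1$. Our assumption on the reservoir, for some $s>0$, is the following.

\medskip\noindent
$(\mathrm H_s)$ \emph{There are $A,\theta>0$ such that each $K_{\mu\nu}$ extends holomorphically from $t>0$ to the union of the discs $|z-t|<\theta(2+t)$, $t\ge-1$, and is bounded by $A(2+t)^{-1-s}$ on the disc centred at $t$.}
\medskip

The constant $A$ is proportional to $\lambda^2$ and need not be small. The standard example, with $r=1$, $\alpha>0$ and $\theta=1/4$, is
\begin{equation}\label{ex}
C(t)=\frac{\alpha}{\Gamma(1+s)}\int_0^\infty\Omega^se^{-\Omega}e^{-i\Omega t}\,d\Omega=\alpha(1+it)^{-1-s}.
\end{equation}

Fix a final time $T\ge4$. A \emph{configuration} is a finite multiset $\gamma=\{(t_1,\mu_1),\dots,(t_m,\mu_m)\}$ of points of $[0,T)\times\{1,\dots,2r\}$. Let $\mathfrak A$ be the space of finite real measures on configurations which are absolutely continuous in the times, with the total variation norm. Define the product of two measures as the image of their product measure under the union of configurations. Then $\mathfrak A$ is a \emph{commutative} Banach algebra, whose unit is the mass at the empty configuration.

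Let $\mathcal U_{t,t'}$ be the free evolution of density matrices of $S$. For $t_1<\dots<t_m<t$ put
\[
\mathcal W_t(\gamma)=\mathcal U_{t,t_m}\A_{\mu_m}\mathcal U_{t_m,t_{m-1}}\cdots\A_{\mu_1}\mathcal U_{t_1,0},
\]
and put $\mathcal W_t(\gamma)=0$ if $t_m\ge t$. For $Z\in\mathfrak A$ write $\langle Z\rangle_t=\int\mathcal W_t\,dZ$. A \emph{line} is a configuration $\{(u,\nu),(v,\mu)\}$ with $u<v$ and $\mu\le r$; it opens at $u$ and closes at $v$. Let $\Phi\in\mathfrak A$ be the measure on lines with density $K_{\mu\nu}(v-u)$.

The Dyson series of (\ref{H}) converges in norm on $\h^S\otimes\omega$, because a product of $m$ fields applied to $\omega$ has norm at most $c^m\sqrt{m!}$. Insert in it the identity
\[
-i[S_\mu\otimes B_\mu,\cdot\,]=\A_\mu\otimes\{B_\mu,\cdot\,\}+\A_{r+\mu}\otimes(-i[B_\mu,\cdot\,])
\]
and apply Wick's rule. A contraction vanishes if its later field factor is a commutator, and otherwise equals $K_{\mu\nu}(v-u)$. This gives the Feynman--Vernon formula in the form
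\begin{equation}\label{FV}
\T_{*t}=\langle e^\Phi\rangle_t,\qquad 0\le t\le T.
\end{equation}
Now fix a configuration $\gamma$ in $[0,t)$. The same expansion shows that $\int\mathcal W_t(\gamma\cup\gamma')\,de^\Phi(\gamma')$ is the exact evolution of system and reservoir, interrupted at the times $t_j$ by the maps $\A_{\mu_j}\otimes\mathrm{id}$ and followed by the partial trace. It is therefore a contraction for $\|\cdot\|_\diamond$. Integration over $\gamma$ yields
\begin{equation}\label{stab}
\|\langle e^\Phi Z\rangle_t-\T_{*t}\|_\diamond\le\|Z-1\|\qquad(Z\in\mathfrak A).
\end{equation}
For $Z=e^{\Delta\Phi}$ this is the argument of \cite{Mas,LL}. We shall use it with a non-Gaussian $Z$.

\section{The Multiscale Approximation}

The Friedrichs approximation replaces $V$ by $V-P_1VP_1$, where $P_1$ projects on the complement of the vacuum. Its limitation is seen in a three-level ladder with diagonal $H^S$ and
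\[
V=(|e_2\rangle\langle e_3|+|e_1\rangle\langle e_2|)\otimes a^*(f)+\text{h.c.}
\]
After the replacement, the span of $e_3\otimes\omega$ and of $e_2$ with one photon is invariant, so the cascade never reaches $e_1$. We shall instead allow the total number of lines to grow with $T$, and restrict it locally at each time scale.

Enlarging $T$ by at most a factor $4$, assume $T=4^L$. Fix $0<\delta\le1/6$. Implied constants in this section and the next depend only on $r,s,A,\theta$.

We first sort the lines by their duration, as in the multipole method \cite{GR}. A \emph{cell} of level $l\in\{0,\dots,L\}$ is an interval $I=4^l[j,j+1)\subset[0,T)$ with $j$ an integer. The numbers $\tau_l(u)=4^l(\lfloor 4^{-l}u\rfloor+2)$ increase with $l$, and both $\tau_l$ and $\tau_{l+1}$ are constant on $I$. Put
\[
J_I=[\tau_l,\tau_{l+1})\cap[0,T)\quad(l\ge1),\qquad J_I=[\inf I,\tau_1)\cap[0,T)\quad(l=0).
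\]
Each pair $u<v$ lies in $I\times J_I$ for exactly one cell $I$. Moreover, $I\cup J_I$ is contained in an interval of length $8\cdot4^l$.

For $u\in I$ and $v\in J_I$ one has $2+v-u\ge4^l$. By $(\mathrm H_s)$, the function $u\mapsto K_{\mu\nu}(v-u)$ is holomorphic and bounded by $A4^{-l(1+s)}$ within distance $\theta4^l$ of $I$. This region contains the Bernstein ellipse of $I$ with parameter $1+\theta$. A holomorphic function bounded by $M$ in that ellipse has its $k$-th Chebyshev coefficient bounded by $2M(1+\theta)^{-k}$ \cite[Theorem 8.1]{Tre}.

Call $\kappa=(I,\nu,k)$ a \emph{type}. Let $e_\kappa(u)$ be the $k$-th Chebyshev polynomial rescaled to $I$, and let $g_{\kappa\mu}(v)$ be the corresponding real coefficient of $K_{\mu\nu}(v-\cdot)$. Extend these functions by zero outside $I$ and $J_I$, respectively. Let $\Phi_\kappa$ be the measure on lines $\{(u,\nu),(v,\mu)\}$ with density $e_\kappa(u)g_{\kappa\mu}(v)$. Then
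\begin{equation}\label{types}
\Phi=\sum_\kappa\Phi_\kappa,\qquad\|\Phi_\kappa\|\le16rA\,4^{l(1-s)}(1+\theta)^{-k}.
\end{equation}
There are $4^{L-l}$ cells of level $l$. Hence the part $\Phi''$ of this sum with $k>k_0$ has norm at most $\delta$ for some $k_0=O(\log(T/\delta))$. From now on only types with $k\le k_0$ are considered.

Next we arrange the types on two trees, using the one-third shift familiar from harmonic analysis \cite{Mei}. The \emph{hosts} of level $l$ in the grid $i\in\{0,1\}$ are the intervals
\[
4^{l+3}\,[\,j+i/3,\ j+1+i/3\,),\qquad j\in\mathbb Z.
\]
Since $4/3=1+1/3$, each host of level $l\ge1$ is the union of four hosts of level $l-1$ of the same grid, its children. In each grid one host of level $L$ contains $[0,T)$. We keep only these two roots and their descendants down to level $0$.

At level $l$, the endpoints of the two grids are at least $4^{l+3}/3>8\cdot4^l$ apart. Thus, for a cell $I$ of level $l$, the set $I\cup J_I$ lies in a host $Q$ of level $l$ of at least one grid. Choose such a $Q$, and write $\kappa\in Q$ for all types of $I$. A line then opens and closes inside its host. A host receives at most $64$ cells, and so at most $128r$ types for each $k$.

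Give a type of level $l$ the weight
\[
w_\kappa=w_{l,k}=\begin{cases}1+k,&s\le1,\\ 1+k+l,&s>1.\end{cases}
\]
Choose $\zeta>0$ with $e^{2\zeta}\le1+\theta$ and, if $s>1$, also $e^\zeta\le4^{s-1}$. By (\ref{types}), every host satisfies
\begin{equation}\label{phi}
\sum_{\kappa\in Q}\|\Phi_\kappa\|e^{\zeta w_\kappa}\le\phi,\qquad\text{where }\phi=O(\max\{1,T^{1-s}\}).
\end{equation}
Set
\[
b=\zeta^{-1}\big(2\phi+\log(1/\delta)\big),\qquad d=\zeta^{-1}(2\phi+\log15).
\]
For a multi-index $\bd N=(N_\kappa)$ put $w_Q(\bd N)=\sum_{\kappa\in Q}w_\kappa N_\kappa$. Call $\bd N$ \emph{admissible} if, for every $l$ and every host $Q$ of level $l$,
\begin{equation}\label{adm}
\sum_{Q'\supseteq Q}w_{Q'}(\bd N)\le b+d\,(L-l),
\end{equation}
where the sum runs over $Q$ and its ancestors in the same tree. The \emph{multiscale approximation} consists in replacing $e^\Phi$ in (\ref{FV}) by
\[
\Xi=\sum_{\bd N\text{ admissible}}\frac{\Phi^{\bd N}}{\bd N!},\qquad
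\frac{\Phi^{\bd N}}{\bd N!}=\prod_\kappa\frac{\Phi_\kappa^{N_\kappa}}{N_\kappa!}.
\]

To estimate the error, define for a host $Q$ and a number $x\ge0$
\[
\Xi_Q(x)=\sum_{w\le x}\frac{\Phi^{\bd N}}{\bd N!}\prod_{Q'}\Xi_{Q'}(x-w+d).
\]
Here $\bd N$ runs over multi-indices on the types of $Q$, $w=w_Q(\bd N)$, and $Q'$ runs over the children of $Q$. At level $0$ the product equals $1$. By (\ref{adm}), $\Xi$ is the product of $\Xi_Q(b)$ over the two roots. Let $\Phi_Q=\sum_{\kappa\in Q}\Phi_\kappa$, and put
\[
Z_Q(x)=\exp\Big(-\sum_{Q''\subseteq Q}\Phi_{Q''}\Big)\,\Xi_Q(x),
\]
the sum being over the subtree of $Q$. We claim that
\begin{equation}\label{claim}
\|Z_Q(x)-1\|\le e^{2\phi-\zeta x}\qquad(x\ge0).
\end{equation}
Indeed, commutativity gives
\[
Z_Q(x)-1=e^{-\Phi_Q}\Big[\sum_{w\le x}\frac{\Phi^{\bd N}}{\bd N!}\Big(\prod_{Q'}Z_{Q'}(x-w+d)-1\Big)-\sum_{w>x}\frac{\Phi^{\bd N}}{\bd N!}\Big].
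\]
Suppose (\ref{claim}) holds for the children. For $w\le x$, each of the four factors differs from $1$ by at most $y=e^{-\zeta(x-w)}/15\le1$. Their product then differs from $1$ by at most
\[
(1+y)^4-1\le15y=e^{-\zeta(x-w)}.
\]
At level $0$ this difference vanishes. For $w>x$ we use $1\le e^{-\zeta(x-w)}$. Together with (\ref{phi}), this gives
\[
\|Z_Q(x)-1\|\le e^{\phi}e^{-\zeta x}\sum_{\bd N}\prod_{\kappa\in Q}\frac{(\|\Phi_\kappa\|e^{\zeta w_\kappa})^{N_\kappa}}{N_\kappa!}\le e^{2\phi-\zeta x},
\]
and (\ref{claim}) follows by induction on the level.

Consequently $\Xi=e^\Phi Z$, where $Z$ is the product of $e^{-\Phi''}$ and two factors within $\delta$ of $1$. So $\|Z-1\|\le e^{3\delta}-1\le4\delta$, and (\ref{stab}) gives
\begin{equation}\label{err}
\|\langle\Xi\rangle_t-\T_{*t}\|_\diamond\le4\delta\qquad(0\le t\le T)
\end{equation}
for every coupling strength and every $H^S(\cdot)$.

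\section{The Multiscale Approximation and non-Markovian Master Equation}

By a \emph{master equation of size $D$} we mean an evolution of a vector $X$ of $D$ matrices of order $n$, of the form
\[
\frac{dX}{dt}=-i[H^S(t),X]+\mathcal G(t)X,
\]
where the commutator acts componentwise and $\mathcal G(t)$ is linear. Linear resets of $X$ are allowed at finitely many fixed times. The initial value is linear in the initial state $\rho$, and the output is linear in $X(t)$. None of these linear maps may depend on $H^S(\cdot)$. Sharply truncated hierarchies are of this kind. So is a GKLS equation with an ancilla of dimension $d_0$, for which $D=d_0^2$.

We now derive such an equation for $\langle\Xi\rangle_t$. The hosts containing $t$ form two chains, one in each tree. Index the components of $X$ by triples $(\bd p,\bd q,\bd z)$ of multi-indices on the types of these hosts, with $\bd p+\bd q+\bd z$ admissible. The three entries count the lines which are waiting, open and closed. With $1_\kappa$ the unit multi-index of $\kappa=(I,\nu,k)$, let
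\begin{align}
\frac{d\rho_{\bd p,\bd q,\bd z}}{dt}={}&-i[H^S(t),\rho_{\bd p,\bd q,\bd z}]
+\sum_{\kappa:\,q_\kappa>0}e_\kappa(t)\,\A_\nu\,\rho_{\bd p+1_\kappa,\bd q-1_\kappa,\bd z}\nonumber\\
&+\sum_{\kappa:\,z_\kappa>0}(q_\kappa+1)\sum_{\mu=1}^rg_{\kappa\mu}(t)\,\A_\mu\,\rho_{\bd p,\bd q+1_\kappa,\bd z-1_\kappa}.\label{ME}
\end{align}
Initially $\rho_{\bd p,0,0}=\rho$ for every admissible $\bd p$, and the other components vanish. When some hosts end, a reset is made in two steps.
\begin{enumerate}
\item Components with a waiting or open line in an ending host are discarded. The others are summed over the entries of $\bd z$ which belong to the ending hosts.
\item Each resulting component is copied to every admissible choice of waiting lines in the new hosts, which start with no open or closed lines.
\end{enumerate}

Expand the solution of (\ref{ME}) in its Dyson series. The factor $q_\kappa+1$ counts the open lines which a closing vertex can terminate. Hence each pairing of openings with later closings of the same type occurs once, exactly as in $\Phi_\kappa^{N_\kappa}/N_\kappa!$. Condition (\ref{adm}) for $Q$ involves only $Q$ and its ancestors, and is imposed when $Q$ starts. Hosts starting after $t$ contribute no lines to $\langle\Xi\rangle_t$, and for them (\ref{adm}) follows from the condition for the parent. Therefore
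\[
\sum_{\bd z}\rho_{0,0,\bd z}(t)=\langle\Xi\rangle_t\,\rho .
\]

The map $\langle\Xi\rangle_t$ preserves hermiticity, since $\Xi$ is real. It also preserves the trace, since the latest vertex of a nonempty set of lines is a commutator. Complete positivity is now obtained by a small admixture of noise, as in \cite{HE}. Given $0<\eps<1$, take $\delta=\eps/(12n^2)$ and define the output by
\begin{equation}\label{out}
\widehat\T_{*t}(\rho)=\Big(1-\frac\eps3\Big)\langle\Xi\rangle_t\rho+\frac{\eps}{3n}\,\mathrm{tr}\big(\langle\Xi\rangle_t\rho\big)\,\bd 1 .
\end{equation}
The Choi matrix of a map has norm at most $n$ times the $\diamond$-norm of the map, and that of $\T_{*t}$ is positive. By (\ref{err}), the Choi matrix of $\widehat\T_{*t}$ is bounded below by $-4n\delta+\eps/(3n)=0$. Thus $\widehat\T_{*t}$ is completely positive and trace preserving. Its distance from $\T_{*t}$ is at most $4\delta+2\eps/3\le\eps$.

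It remains to count the components. Put $\Lambda=\log(nT/\eps)$. By (\ref{adm}), the total weight on either chain is at most $W=b+dL$. For any $\eta>0$, a triple on one chain with weight $w\le W$ satisfies $1\le e^{\eta(W-w)}$. Summing over all triples, for both chains, we obtain
\begin{equation}\label{count}
\log D\le2\eta W-768\,r\sum_{l=0}^L\sum_{k\ge0}\log\big(1-e^{-\eta w_{l,k}}\big).
\end{equation}
Expansion of the logarithm gives
\begin{align*}
-\sum_{w\ge1}\log(1-e^{-\eta w})&=\sum_{j\ge1}\frac1{j(e^{\eta j}-1)}\le\frac2\eta,\\
-\sum_{w\ge1}w\log(1-e^{-\eta w})&=\sum_{j\ge1}\frac1{4j\sinh^2(\eta j/2)}\le\frac2{\eta^2}.
\end{align*}
For $s\ge1$ we have $W=O(\Lambda)$. If $s=1$, use the first estimate with $\eta=\sqrt{(L+1)/W}$. If $s>1$, at most $w$ pairs $(l,k)$ have weight $w$, so the second estimate applies, with $\eta=W^{-1/3}$. If $s<1$, then $\log(W+1)=O(\Lambda)$, and we simply use $D\le(W+1)^{768r(L+1)(k_0+1)}$. We have proved the following.

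\begin{theorem}
Assume $(\mathrm H_s)$, and let $T\ge4$, $0<\eps<1$, $\Lambda=\log(nT/\eps)$. For every $H^S(\cdot)$ and all $t\le T$, the output $\widehat\T_{*t}$ of the master equation (\ref{ME}), (\ref{out}) is completely positive and trace preserving, and $\|\widehat\T_{*t}-\T_{*t}\|_\diamond\le\eps$. Its size satisfies
\[
\log D\le c\cdot\begin{cases}\Lambda^{2/3},&s>1,\\ \sqrt{\Lambda\log T},&s=1,\\ \Lambda^2\log T,&0<s<1,\end{cases}
\]
where $c$ depends only on $r,s,A,\theta$.
\end{theorem}

For $s=1$ and fixed $n,\eps$, this bound is a power of $T$. At strong coupling we do not claim that its exponent is below the value $4$ of \cite{VA}. At weak coupling it can be made arbitrarily small. To see this, use the weights $w_0+k$ with $w_0=\lfloor\zeta^{-1}\log(1/A)\rfloor$. Then $\phi$ and $W/\Lambda$ stay bounded as $A\to0$, while for fixed $\eta$ the sum over $k$ in (\ref{count}) tends to zero. So for each $a>0$ one has $D\le(nT/\eps)^a$ once $A$ is small enough.

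It should be stressed that complete positivity holds for the reduced maps. The auxiliary equation (\ref{ME}) is not of GKLS form, and we do not know whether GKLS equations of the same size exist for $s\ge1$.

\section{The Minimal Size of a Master Equation}

Consider the spin-boson model: $n=2$, $r=1$, $S_1=\sigma_z$, with the correlation function (\ref{ex}). Suppose that a master equation of size $D$, with no positivity required, reproduces $\T_{*T}$ within $\eps$ for every $H^S(\cdot)$. In this section $T$ is large and constants depend only on $s$ and $\alpha$. As in \cite{Wa}, we bound $D$ through the rank of a matrix of past and future experiments.

Let $x,y$ be step functions on $(0,T/2)$ with values $\pm1$. By means of $\sigma_x$-pulses, the coupling can be multiplied by $x(u)$ at time $T/2-u$ and by $y(v)$ at time $T/2+v$. Commutators of fields are scalars, so in the interaction picture the propagators of the two halves are, up to phases, $e^{-i\sigma_z\otimes B_x}$ and $e^{-i\sigma_z\otimes B_y}$, where
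\[
B_x=\lambda\int x(u)B(T/2-u)\,du,\qquad B_y=\lambda\int y(v)B(T/2+v)\,dv.
\]
Their vacuum covariances are $q(x)$, $q(y)$ and $R(y,x)$, with
\[
q(x)=\iint x(u)x(u')C(u-u')\,du\,du',\qquad R(y,x)=\iint y(v)x(u)C(u+v)\,du\,dv .
\]
Let $F$ be twice the off-diagonal element of the final state. If the spin starts with $\sigma_x=1$, then
\begin{equation}\label{F1}
F=\langle\omega,e^{-2i(B_x+B_y)}\omega\rangle=e^{-2q(x)-2q(y)-4\re R(y,x)}.
\end{equation}
If it starts with $\sigma_z=1$ and is rotated to $\sigma_x=1$ at time $T/2$, then
\begin{equation}\label{F2}
F=\langle\omega,e^{iB_x}e^{-2iB_y}e^{-iB_x}\omega\rangle=e^{-2q(y)-4i\im R(y,x)}.
\end{equation}

Pulses are limits of piecewise constant Hamiltonians, by dominated convergence in (\ref{FV}). Every real function bounded by $1$ is a weak-$*$ limit of step functions with values $\pm1$, and $q$ and $R$ are continuous under such limits because $C$ is continuous. On the other hand, the vector $X(T/2)\in\mathbb C^{4D}$ depends only on the past driving, and the output is a linear function of it which depends only on the future driving. We conclude:

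\medskip\noindent
$(*)$ \emph{For finite families of real $x$ and $y$ bounded by $1$, each of the matrices (\ref{F1}), (\ref{F2}) is entrywise within $3\eps$ of a matrix of rank at most $4D$.}
\medskip

We next construct suitable families. Let $\varkappa=\re C$ if $s\ge1$, and $\varkappa=\im C$ if $s<1$. Expanding (\ref{ex}) at infinity gives
\[
\varkappa(t)=\varkappa_0t^{-p}(1+O(1/t)),\qquad\varkappa_0\ne0,
\]
where $p=2+s$ if $s$ is an even integer and $p=1+s$ otherwise. Let $\psi(z)=\max\{0,1-|2z-1|\}$. For $0<h\le1$, $t_0\ge1$ and $0\le i,j<N$ put
\[
\chi_j(u)=u^{p/2-1}\psi\big(h^{-1}\log(u/t_0)-j\big),\qquad
\Theta_{ij}=\operatorname{sgn}(\varkappa_0)\iint\chi_i(v)\chi_j(u)\varkappa(u+v)\,du\,dv .
\]
The $\chi_j$ have non-overlapping supports in $[t_0,t_0e^{hN}]$, and $\Theta$ is symmetric.

Let $\Theta^0$ be the same matrix with $\operatorname{sgn}(\varkappa_0)\varkappa(t)$ replaced by $t^{-p}$. In logarithmic variables its kernel is the convolution kernel $(2\cosh(z/2))^{-p}$. The Fourier transform of this function is $|\Gamma(p/2+i\xi)|^2/\Gamma(p)$, which is at least $ce^{-\pi|\xi|}$ by Stirling's formula. Also $|\widehat\psi|$ is bounded below on $[-\pi,\pi]$. Plancherel's formula therefore gives, for real $\bd a$,
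\[
\bd a\cdot\Theta^0\bd a\ge c\,h^2e^{-\pi^2/h}\int_{-\pi/h}^{\pi/h}\Big|\sum_ja_je^{-ijh\xi}\Big|^2d\xi=2\pi c\,h\,e^{-\pi^2/h}|\bd a|^2 .
\]
The entries of $\Theta^0$ are positive and its row sums are $O(h)$. Hence $\|\Theta-|\varkappa_0|\Theta^0\|=O(h/t_0)$. It follows that there is a constant $c_0\ge1$ such that, for all $h$ and $N$,
\begin{equation}\label{Theta}
t_0\ge e^{c_0/h}\quad\Longrightarrow\quad\Theta\ge e^{-c_0/h}\,\bd 1 .
\end{equation}

Suppose first that $s\ge1$. For $\bd a,\bd b\in\{\pm1\}^N$ and an amplitude $\mu>0$ take
\[
x_{\bd a}=\mu\sum_j a_j\chi_j,\qquad y_{\bd b}=-\operatorname{sgn}(\varkappa_0)\,x_{\bd b}.
\]
Let $h=1/m$ with $m$ a positive integer, $t_0=e^{c_0m}$, $\sigma=4\mu^2e^{-c_0m}$ and $\bar q=\max_{\bd a} q(x_{\bd a})$. The matrix (\ref{F1}) is the entrywise product of
\[
e^{\sigma\,\bd a\cdot\bd b}\qquad\text{and}\qquad e^{-2q(x_{\bd a})}\,e^{\bd a\cdot(4\mu^2\Theta-\sigma)\bd b}\,e^{-2q(x_{\bd b})}.
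\]
The first is a tensor power of a $2\times2$ matrix, and its least eigenvalue is $(2\sinh\sigma)^N$. By (\ref{Theta}), the second is positive semidefinite with diagonal at least $e^{-4\bar q}$. By Schur's product theorem, the least eigenvalue of (\ref{F1}) is at least $(2\sigma)^Ne^{-4\bar q}$. The perturbation in $(*)$ has operator norm at most $3\eps2^N$. So, provided the $x_{\bd a}$ are bounded by $1$ and supported in $(0,T/2)$,
\begin{equation}\label{crit}
3\eps<\sigma^Ne^{-4\bar q}\quad\Longrightarrow\quad4D\ge2^N .
\end{equation}
Let $E=\log(1/\eps)$ satisfy $\log T\le E\le\log^3T$, and let $c_1>0$ be a sufficiently small constant.

For $s>1$ choose
\[
m=\lfloor c_1E^{1/3}\rfloor,\qquad N=m^2,\qquad\mu=t_1^{-p/2},\qquad\text{where }t_1=e^{(c_0+1)m}<T/2.
\]
The $x_{\bd a}$ are supported in $[t_0,t_1]$ and bounded by $1/t_1$, so $\bar q\le\alpha$. Also $\sigma^N\ge e^{-O(m^3)}$. Thus (\ref{crit}) applies, and $\log D\ge cE^{2/3}$.

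For $s=1$ choose
\[
m=\big\lceil c_1\sqrt{E/\log T}\,\big\rceil,\qquad\ell=\lfloor c_1\log T\rfloor,\qquad N=m\ell,\qquad\mu=1/m.
\]
Now $p=2$, and the supports lie in $[t_0,t_0e^\ell]\subset(0,T/2)$. Each $x=x_{\bd a}$ is bounded by $1$ and is $2$-Lipschitz in $\log u$. Hence $|x(u)-x(u')|\le4\min\{1,|u-u'|/u\}$ for $u$ in its support, and
\[
q(x)\le\alpha\int_0^\infty\Omega\,|\widehat x(\Omega)|^2d\Omega
=c\iint_{\mathbb R^2}\frac{|x(u)-x(u')|^2}{|u-u'|^2}\,du\,du'
\le c'\int_{t_0}^{t_0e^\ell}\frac{du}u=c'\ell .
\]
So $\sigma^Ne^{-4\bar q}\ge e^{-O(m^2\ell)}$, while $m^2\ell\le4c_1E$. Again (\ref{crit}) applies, and $\log D\ge c\sqrt{E\log T}$.

Finally let $s<1$ and $\eps\le1/8$. Choose
\[
t_0=T^{1/2},\qquad M=\lfloor T^{(1-s)/12}\rfloor,\qquad h=\frac{c_0}{\log M},\qquad N=\Big\lfloor\frac{\log T}{3h}\Big\rfloor .
\]
The supports lie below $T^{5/6}$, and (\ref{Theta}) gives $\|\Theta^{-1}\|\le M$. For $\bd a,\bd b\in\{0,\dots,M-1\}^N$ take
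\[
x_{\bd a}=M^2\sum_ja_j\chi_j,\qquad y_{\bd b}=\sum_j\beta_j\chi_j,\qquad\beta=\frac{\pi}{2M^3}\,\Theta^{-1}\bd b .
\]
Then $|x_{\bd a}|\le M^3t_0^{(s-1)/2}\le1$. Moreover $\sum_j|\beta_j|\le\pi N/(2M)\to0$ as $T\to\infty$, so $|y_{\bd b}|\le1$ as well.

With $u_j=t_0e^{hj}$, the function $\chi_j$ has $L^1$-norm $O(u_j^{(s+1)/2})$ and total variation $O(u_j^{(s-1)/2})$. Therefore
\[
q(\chi_j)\le c\,u_j^{s-1}\int_0^\infty\Omega^s\min\{u_j^2,\Omega^{-2}\}\,d\Omega=O(1).
\]
Since $\sqrt q$ is a seminorm, $q(y_{\bd b})\to0$ uniformly in $\bd b$. Also $4\im R(y_{\bd b},x_{\bd a})=\pm2\pi\,\bd a\cdot\bd b/M$, the sign being that of $\varkappa_0$. By (\ref{F2}) and $(*)$, the Fourier matrix $e^{\mp2\pi i\,\bd a\cdot\bd b/M}$ is entrywise within $1/2$ of a matrix of rank at most $4D$. All its $M^N$ singular values equal $M^{N/2}$, so comparison of Hilbert--Schmidt norms gives
\[
(M^N-4D)\,M^N\le\tfrac14M^{2N}.
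\]
Thus $D\ge\frac3{16}M^N$, and $\log D\ge c\log^3T$. Combining the three cases with Theorem 1, we arrive at the following.

\begin{theorem}
For the spin-boson model (\ref{ex}) with fixed $s,\alpha>0$, let $D_{\min}$ be the least size of a master equation which reproduces the reduced dynamics within $\eps$ on $[0,T]$ for every $H^S(\cdot)$. For large $T$, up to factors depending only on $s$ and $\alpha$,
\[
\log D_{\min}\asymp\begin{cases}
\log^{2/3}(1/\eps),&s>1,\quad e^{-\log^3T}\le\eps\le1/T,\\
\sqrt{\log T\,\log(1/\eps)},&s=1,\quad e^{-\log^3T}\le\eps\le1/T,\\
\log^3T,&s<1,\quad1/T\le\eps\le1/8 .
\end{cases}
\]
The same holds if the output is required to be completely positive and trace preserving.
\end{theorem}

The lower bounds concern descriptions of the reservoir which serve for every driving of the system. For one fixed Hamiltonian $H^S$, a smaller equation may exist.

\end{document}
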